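# On the generic injectivity of the Barth morphism

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix an integer $n\ge 2$ and an algebraically closed field $k$ of characteristic $0$. Let $F$ be a Gieseker semistable sheaf of rank 2 on $\mathbb P_2$ with $c_1=0$ and $c_2=n$. Multiplication by a linear form $s$ gives a map $H^1(F(-2))\to H^1(F(-1))$ between spaces of dimension $n$. Its determinant is a form of degree $n$ in $s$, which vanishes exactly when $F$ is not trivial on the line $s=0$. This form is nonzero by the Grauert–Mülich theorem, so it is the equation of a curve $\beta_F$ in the dual plane, the curve of jumping lines of $F$.

These sheaves have a moduli space $M_n$, which is projective, irreducible, normal and of dimension $4n-3$ [1], [4]. If $\mathcal C_n$ is the projective space of curves of degree $n$ in the dual plane, then $F\mapsto\beta_F$ defines the $PGL_3$-equivariant Barth morphism
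$$\beta:M_n\longrightarrow \mathcal C_n .$$
Its degree is 1 for $n=2$ and 3 for $n=3$. We give a short proof of the theorem of Le Potier and Tikhomirov [9] that settles all the other cases.

**Theorem 1.1.** — *If $n\ge4$, the morphism $\beta$ is birational onto its image. In particular, it is injective on a nonempty Zariski open subset of $M_n$.*

Since $\beta^*\mathcal O(1)$ is Donaldson's determinant bundle $\mathcal D$, the projection formula gives, as in [9]:

**Corollary 1.2.** — *If $n\ge 4$, the variety $\beta(M_n)$ has dimension $4n-3$, and its degree is the Donaldson number $\int_{M_n}c_1(\mathcal D)^{4n-3}$.*

The proof in [9] is an induction on $n$. The case $n=4$ rests on moduli of coherent systems and on the geometry of singular Lüroth quartics. The inductive step is an infinitesimal study of $\beta$ along the boundary of $M_n$. For $n=4$ the theorem amounts to saying that the Lüroth hypersurface has degree 54. This was found by Morley [11], whose argument was reconstructed by Ottaviani and Sernesi [15], and Ottaviani [14] has given a computer-aided proof. For $n\ge5$ we know of no earlier proof other than that of [9].

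Our proof treats all $n\geq4$ at once, by means of one explicit bundle. Following Barth, a general point of $M_n$ is given by two self-adjoint endomorphisms $A,B$ whose commutator has rank 2, and its curve has equation $\det(z+xA+yB)=0$. Let $E$ be the bundle for which $A$ and $B$ are the two opposite shifts of $k^n$. It is fixed by a subgroup $\mathbb G_m\subset PGL_3$, and $\beta$ is unramified at $E$. Hence the normalization of $\beta(M_n)$ is smooth at the image $\eta$ of $E$, and its fixed locus there is a curve. We show that $E$ is the only point of $M_n$ over $\eta$. A singular sheaf over $\eta$ would produce too many tangent vectors of weight 1. Another bundle over $\eta$ would move in a family of fixed points of dimension at least 3, and such a family cannot map to a curve with a finite fibre.

Beyond the facts recalled above, the only result on $M_n$ that we use is Barth's description by matrices (Theorem 2.2). The idea of exhibiting a fibre that consists of one reduced point is already used in [9] for $n=4$, with a different fibre. The curve $\beta_E$ is classical: it is one of Darboux's completely decomposed Poncelet curves (see [3]). Describing invariant bundles by graded matrix data, and reading off the tangent weights, is a standard device for instantons and Hilbert schemes (see [5], [12]). What is new here is its application to the degree of $\beta$.

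Section 2 recalls Barth's description. In Section 3 we construct $E$ and compute the differential of $\beta$ there. Section 4 deals with the fixed points of $\mathbb G_m$, and Section 5 completes the proof. From now on $n\ge4$. As $M_n$ and $\beta$ are defined over $\mathbb Q$, the theorem does not depend on $k$, and the reader may take $k=\mathbb C$.

## 2. Pairs of self-adjoint endomorphisms

Choose coordinates $s_0,s_1,s_2$ on $\mathbb P_2$, and give the line $zs_0+xs_1+ys_2=0$ the coordinates $[x,y,z]$. We normalize the equation of a curve not passing through $[0,0,1]$ so that $z^n$ has coefficient 1. The tangent space to $\mathcal C_n$ at such a curve is then the space of forms of degree $n$ in the ideal $(x,y)$.

Let $U\subset M_n$ be the open set of locally free sheaves that are trivial on the line $s_0=0$. These sheaves are stable, and $U$ is smooth.

### 2.1. The variety $P$

Let $V$ be a vector space of dimension $n$ with a nondegenerate symmetric bilinear form. We identify $S^2V$ and $\wedge^2V$ with the spaces of self-adjoint and skew-adjoint endomorphisms of $V$. Let $P\subset S^2V\oplus S^2V$ be the locally closed set of pairs $(A,B)$ such that

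(a) $A$ and $B$ have no common eigenvector;

(b) the commutator $C=[A,B]$ has rank 2.

For such a pair we put $W=\operatorname{Im}C$. Since $C$ is skew-adjoint, $\ker C=W^\perp$, and $C$ spans the line $\wedge^2W\subset\wedge^2V$.

**Lemma 2.1.** — *Let $(A,B)\in P$.*

(i) *The only subspaces of $V$ invariant under $A$ and $B$ are $0$ and $V$.*

(ii) *The variety $P$ is smooth at $(A,B)$. The map $S^2V\oplus S^2V\to\wedge^2(V/W)$ sending $(\dot A,\dot B)$ to the class of $[\dot A,B]+[A,\dot B]$ is surjective, and its kernel is the tangent space to $P$.*

*Proof.* We use Laffey's theorem [8]: two endomorphisms of a nonzero finite-dimensional space whose commutator has rank $\le1$ have a common eigenvector. Let $N\ne0,V$ be an invariant subspace. If $W\not\subset N$, then $C|_N$ has rank $\le1$. If $W\subset N$, then $C$ vanishes on the nonzero invariant subspace $N^\perp$. Both cases contradict (a), which proves (i).

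Suppose that $X\in\wedge^2V$ is orthogonal, for the trace form, to every $[\dot A,B]+[A,\dot B]$. The self-adjoint endomorphisms $[B,X]$ and $[X,A]$ are then orthogonal to $S^2V$, hence zero. By (i) and Schur's lemma, $X$ is scalar, so $X=0$. The commutator map $S^2V\oplus S^2V\to\wedge^2V$ is therefore a submersion at $(A,B)$. The tensors of rank 2 form a smooth locally closed subvariety of $\wedge^2V$, whose normal space at $C$ is $\wedge^2(V/W)$. This gives (ii). ∎

The group $G=O(V)/\{\pm1\}$ acts on $P$ by conjugation, and freely by Schur's lemma. A nontrivial one-parameter subgroup along which $(A,B)$ has a limit would define a nontrivial invariant filtration of $V$. So the points of $P$ are stable, by the Hilbert–Mumford criterion. Consequently the geometric quotient $P/G$ exists as a locally closed subvariety of the affine variety $(S^2V\oplus S^2V)/\!/G$, and $P\to P/G$ is a principal bundle [10].

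Thus $P/G$ is smooth and **quasi-affine**. Its tangent space at the class of $(A,B)$ is the middle cohomology of the complex
$$0\longrightarrow\wedge^2V\longrightarrow S^2V\oplus S^2V\longrightarrow\wedge^2(V/W)\longrightarrow0 ,\tag{2.1}$$
whose first map is $X\mapsto([X,A],[X,B])$. The complex is exact at both ends, so this cohomology has dimension $4n-3$.

### 2.2. Barth's description of $U$

Let $F\in U$ and $V=H^1(F(-2))$. A trivialization of $\det F$ and Serre duality identify $H^1(F(-1))$ with $V^*$. The multiplications $\alpha_i:V\to V^*$ by the $s_i$ are then symmetric, and $\alpha_0$ is invertible. Equip $V$ with the form $\alpha_0$, and put $A=\alpha_0^{-1}\alpha_1$ and $B=\alpha_0^{-1}\alpha_2$. By definition, $\beta_F$ has equation
$$\det(z+xA+yB)=0.$$

**Theorem 2.2** (Barth [1]; see also [13]). — *This construction is a bijection from $U$ onto the set of $G$-orbits in $P$.*

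The inverse sends $(A,B)$ to the cohomology of the following monad, written in the form used in [2]:
$$V\otimes\mathcal O(-1)\xrightarrow{\ \varphi\ }(V\oplus V\oplus W)\otimes\mathcal O\xrightarrow{\ \psi\ }V\otimes\mathcal O(1),\tag{2.2}$$
$$\varphi(\xi)=\big((s_0A-s_1)\xi,\ (s_0B-s_2)\xi,\ s_0C\xi\big),$$
$$\psi(\xi_1,\xi_2,\xi_3)=(s_0B-s_2)\xi_1-(s_0A-s_1)\xi_2+s_0\xi_3 .$$
The monad depends algebraically on the pair, so it defines a bijective morphism $P/G\to U$ of smooth varieties of dimension $4n-3$. By Zariski's main theorem this is an isomorphism, and we identify $U$ with $P/G$.

## 3. The bundle $E$

Choose a basis $e_1,\dots,e_n$ of $V$ with $\langle e_i,e_j\rangle=\delta_{i+j,n+1}$, and set
$$A_0e_i=e_{i+1},\qquad B_0e_i=e_{i-1},\qquad\text{where } e_0=e_{n+1}=0 .$$
These endomorphisms are self-adjoint, they have no common eigenvector, and $[A_0,B_0]=\operatorname{diag}(-1,0,\dots,0,1)$. They therefore define a point $E$ of $U$.

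### 3.1. The curve $\beta_E$

Let $D_j$ be the determinant of the $j\times j$ tridiagonal matrix with $z$ on the diagonal, $x$ just below it and $y$ just above it. The equation of $\beta_E$ is $f=D_n$. We have
$$D_{-1}=0,\qquad D_0=1,\qquad D_{j+1}=zD_j-xyD_{j-1}.\tag{3.1}$$
If we write $z=\lambda+\mu$ and $xy=\lambda\mu$, this recurrence gives $D_n=(\lambda^{n+1}-\mu^{n+1})/(\lambda-\mu)$. Let $\omega$ be a primitive $(n+1)$-th root of unity. Grouping the factors $\lambda-\omega^{\pm j}\mu$ in pairs, we obtain
$$f=z^{\varepsilon}\prod_{j=1}^{\lfloor n/2\rfloor}(z^2-\gamma_jxy),\qquad \gamma_j=2+\omega^j+\omega^{-j},\tag{3.2}$$
with $\varepsilon=0$ for $n$ even and $\varepsilon=1$ for $n$ odd. The $\gamma_j$ are distinct and nonzero. So $\beta_E$ is a union of distinct smooth conics, together with the line $z=0$ when $n$ is odd.

### 3.2. The differential of $\beta$ at $E$

**Proposition 3.1.** — *The differential $d_E\beta$ is injective.*

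*Proof.* Put $\Delta=z+xA_0+yB_0$. We first show that the minors of order $n-1$ of $\Delta$ span all forms of degree $n-1$. These minors are the forms
$$x^dD_aD_b\quad\text{and}\quad y^dD_aD_b,\qquad a,b,d\ge0,\quad a+b+d=n-1 .$$
From (3.1) we get, by induction on $a$,
$$D_aD_b-D_{a-1}D_{b+1}=(xy)^aD_{b-a}\qquad(0\le a\le b).$$
The span of the minors thus contains $x^iy^jD_{n-1-i-j}$ whenever $i+j\le n-1$. These forms are a basis of the space of forms of degree $n-1$, because $D_l$ is monic of degree $l$ in $z$.

Now consider $(A,B)\mapsto\det(z+xA+yB)$ on the whole of $S^2V\oplus S^2V$. Its differential at $(A_0,B_0)$ is
$$(\dot A,\dot B)\longmapsto x\operatorname{tr}(\dot A\operatorname{adj}\Delta)+y\operatorname{tr}(\dot B\operatorname{adj}\Delta).$$
Since $\operatorname{adj}\Delta$ is self-adjoint, $\operatorname{tr}(X\operatorname{adj}\Delta)$ depends only on the self-adjoint part of $X\in\operatorname{End}V$. It therefore runs through all linear combinations of the minors as $X$ runs through $S^2V$. So the differential maps onto the tangent space of $\mathcal C_n$, and its kernel has dimension
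$$n(n+1)-\tfrac12n(n+3)=\dim\wedge^2V .$$
This kernel contains the image of $\wedge^2V$ in (2.1), hence equals it. The proposition follows. ∎

## 4. Fixed points of $\mathbb G_m$

Let $\mathbb G_m\subset PGL_3$ be the subgroup that fixes $s_0$ and multiplies $s_1,s_2$ by inverse scalars. It preserves $U$. We parametrize it so that $t$ acts on $P/G$ by
$$(A,B)\longmapsto(tA,t^{-1}B).$$
For the action on equations of curves, $x,y,z$ then have weights $1,-1,0$. The point $E$ is fixed, as one sees by conjugating with the isometry $e_j\mapsto t^{\,j-(n+1)/2}e_j$. We write $(T_FM_n)_i$ for the subspace of weight $i$ of the tangent space at a fixed point $F$.

**Proposition 4.1.** — (i) *We have $\dim(T_EM_n)_0=1$ and $\dim(T_EM_n)_1=2$.*

(ii) *If $F\in U$ is a fixed point with $\beta_F=\beta_E$ and $F\neq E$, then $\dim(T_FM_n)_0\ge3$.*

This will follow from a formula for the tangent weights at an arbitrary fixed point of $U$.

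### 4.1. The character of the tangent space

Let $(A,B)$ represent a fixed point $F\in U$. The vector $(A,-B)$ is tangent to the $G$-orbit of $(A,B)$, so there is $L\in\wedge^2V$ with
$$[L,A]=A,\qquad[L,B]=-B .$$
The eigenspaces $V_i=\ker(L-i)$ satisfy $AV_i\subset V_{i+1}$ and $BV_i\subset V_{i-1}$. By Lemma 2.1 (i), $V$ is the direct sum of the $V_i$ for $i$ in a single class modulo $\mathbb Z$. Since $L$ is skew-adjoint, $V_{-i}$ is dual to $V_i$. This class is therefore $\mathbb Z$ or $\frac12+\mathbb Z$, and the character
$$v=\sum_i(\dim V_i)\,t^i$$
is invariant under $t\mapsto t^{-1}$.

As $C$ commutes with $L$, the plane $W$ is graded, and the line $\wedge^2W=kC$ has weight 0. So the character of $W$ is
$$w=t^r+t^{-r}\qquad\text{for some } r\ge0 .$$

**Lemma 4.2.** — *There is a number $m$ such that $m-r$ and $m+r$ are positive integers and*
$$v=t^{1-m}\,(1+t+\dots+t^{m-r-1})\,(1+t+\dots+t^{m+r-1}).\tag{4.1}$$
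*The character of $T_FM_n$ is*
$$\chi=(t^m+t^{-m}+t^r+t^{-r})\,v-(t^{2r}+1+t^{-2r}).\tag{4.2}$$

*Proof.* The fibre of the monad (2.2) at the point $[1,0,0]$ is a direct sum of complexes
$$V_i\longrightarrow V_{i+1}\oplus V_{i-1}\oplus (W\cap V_i)\longrightarrow V_i .$$
The first map is injective because $\ker A\cap\ker B=0$. The second is surjective because $\operatorname{Im}A+\operatorname{Im}B=(\ker A\cap\ker B)^\perp=V$. The total middle cohomology thus has dimension 2, and its character $u$ satisfies
$$(t-2+t^{-1})\,v=u-w.\tag{4.3}$$
In particular $u$ is invariant under $t\mapsto t^{-1}$, so $u=t^m+t^{-m}$ with $m\ge0$ and $m\pm r\in\mathbb Z$. Equation (4.3) now reads
$$v=t^{1-m}\cdot\frac{t^{m-r}-1}{t-1}\cdot\frac{t^{m+r}-1}{t-1}.$$
At $t=1$ this gives $n=m^2-r^2$. Hence $m>r$, and (4.1) follows.

After passing to a double cover of $\mathbb G_m$, we can compose the action of $t$ on $P$ with conjugation by the isometry $t^{-L}$. The new action fixes $(A,B)$, induces the same action on $P/G$, and makes the complex (2.1) equivariant. For a character $\rho$, write $\bar\rho(t)=\rho(t^2)$. The symmetric and exterior squares of $\rho$ are $\frac12(\rho^2\pm\bar\rho)$. So (2.1) gives
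$$\begin{aligned}2\chi&=(t+t^{-1})(v^2+\bar v)-(v^2-\bar v)-\big((v-w)^2-\bar v+\bar w\big)\\&=(t-2+t^{-1})\,v^2+(t+2+t^{-1})\,\bar v+2vw-(w^2+\bar w).\end{aligned}$$
By (4.3), the first term is $(u-w)v$. Replacing $t$ by $t^2$ in (4.3), we find
$$(t-2+t^{-1})(t+2+t^{-1})\,\bar v=\bar u-\bar w=u^2-w^2=(t-2+t^{-1})(u+w)\,v ,$$
so the second term is $(u+w)v$. Therefore $\chi=(u+w)v-\frac12(w^2+\bar w)$, which is (4.2). ∎

### 4.2. Proof of Proposition 4.1

Let $F\in U$ be a fixed point with $\beta_F=\beta_E$, and keep the notation above. The characteristic polynomial of $xA+yB$ determines $\operatorname{tr}\big((xA+yB)^2\big)$, hence $\operatorname{tr}(AB)$. Thus
$$n-1=\operatorname{tr}(A_0B_0)=\operatorname{tr}(AB)=\operatorname{tr}([L,A]B)=\operatorname{tr}(LC).$$
It follows that $L$ is not zero on $W$, that is, $r>0$. By (4.1), we have $V_{\pm m}=0$ and $\dim V_{\pm r}=m-r$. So (4.2) gives
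$$\dim(T_FM_n)_0=2(m-r)-1.\tag{4.4}$$

For $F=E$ we may take $Le_j=(j-\frac{n+1}2)e_j$. Then $r=\frac{n-1}2$ and $m=r+1$, so (4.4) equals 1. Since $2r\neq1$, the coefficient of $t$ in (4.2) is $\dim V_{-r}+\dim V_{1-r}=2$. This proves (i).

For (ii), it suffices by (4.4) to show that $m-r=1$ implies $F=E$. In that case (4.1) shows that $V$ is the sum of $n$ lines $V_{-r},\dots,V_r$. Then $W=V_{-r}\oplus V_r$, and $C$ vanishes on $V_i$ for $|i|<r$.

For $-r\le i<r$ the map $A:V_i\to V_{i+1}$ is nonzero, since otherwise $\bigoplus_{j\le i}V_j$ would be invariant. So a nonzero $e_1\in V_{-r}$ yields a basis $e_j=A^{j-1}e_1$ of $V$. After rescaling $e_1$ we have $\langle e_i,e_j\rangle=\delta_{i+j,n+1}$.

Write $Be_{j+1}=b_je_j$ for $1\le j<n$. For $1<j<n$, the relation $Ce_j=0$ says that $b_{j-1}=b_j$. Since $\sum b_j=\operatorname{tr}(AB)=n-1$, all the $b_j$ equal 1. Hence $F=E$. ∎

## 5. End of the proof

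Let $\nu:Y\to\beta(M_n)$ be the normalization of the image of $\beta$. The action of $\mathbb G_m$ lifts to $Y$. Since $M_n$ is normal, $\beta=\nu\circ\widetilde\beta$ for a proper, surjective and equivariant morphism
$$\widetilde\beta:M_n\longrightarrow Y .$$
Put $\eta=\widetilde\beta(E)$. By Proposition 3.1, $\widetilde\beta$ is unramified at $E$. A dominant morphism from an irreducible variety to a normal variety is étale wherever it is unramified ([6], Exposé I, Théorème 9.5). We therefore have an equivariant isomorphism
$$d_E\widetilde\beta:T_EM_n\xrightarrow{\ \sim\ }T_\eta Y.\tag{5.1}$$

**Proposition 5.1.** — *The only point of $M_n$ over $\eta$ is $E$.*

Theorem 1.1 follows at once. Indeed, the closed set where $\widetilde\beta$ is not étale has a closed image, which misses $\eta$ by the proposition. Over the complement of this image, $\widetilde\beta$ is proper and étale, hence a finite étale covering. Its fibre over $\eta$ is one point, so its degree is 1. Thus $\widetilde\beta$ is birational, and so is $\beta:M_n\to\beta(M_n)$.

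To prove the proposition, we first exclude the singular sheaves.

**Lemma 5.2.** — *The fibre $\widetilde\beta^{-1}(\eta)$ is contained in $U$.*

*Proof.* Let $F$ be a semistable sheaf whose class lies over $\eta$. Then $\beta_F=\beta_E$, so $F$ is trivial on the line $s_0=0$. Suppose that $F$ is not locally free. Let $F'$ be its bidual, a $\mu$-semistable bundle, and let $Q=F'/F$. For $i=-2,-1$ we have exact sequences
$$0\to H^0(Q(i))\to H^1(F(i))\to H^1(F'(i))\to0 ,$$
compatible with multiplication by linear forms. Taking determinants gives
$$\beta_F=\beta_{F'}+\sum_{p\in\mathbb P_2}\operatorname{length}(Q_p)\,\check p,\tag{5.2}$$
where $\check p$ is the line dual to $p$, and $\beta_{F'}$ is defined by the same determinant construction as $\beta_F$.

Comparing with (3.2), we see that $n$ is odd and that $Q=k(o)$, where $o=[1,0,0]$. The equation of $\beta_{F'}$ is then
$$g=f/z=h(z^2,xy),\qquad h(X_1,X_2)=\prod_{j=1}^{(n-1)/2}(X_1-\gamma_jX_2).$$

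We now move the singular point. Near $o$, lift the surjection $F'\to k(o)$ to a surjection $F'\to\mathcal O$. For $\lambda$ near $0$, let $F_\lambda\subset F'$ be the kernel of its evaluation at $[1,\lambda,0]$. This is a flat family with $F_0=F$, so its members are semistable for $\lambda$ near $0$. By (5.2), the curve of $F_\lambda$ has equation $(z+\lambda x)g$. The family maps to a path in $Y$ through $\eta$, so $xg$ lies in the image of $d_\eta\nu$. By (5.1), this is also the image of $d_E\beta$.

Since $\beta$ is $PGL_3$-equivariant, the image of $d_E\beta$ also contains the derivatives at $\lambda=0$ of $f(x,y,z+\lambda x)$ and $f(x,y+\lambda z,z)$. It thus contains the three forms of weight 1
$$xg=xh,\qquad x\,\partial_zf=xh+2xz^2h_1,\qquad z\,\partial_yf=xz^2h_2 ,$$
where $h$ and its partial derivatives $h_1,h_2$ are evaluated at $(z^2,xy)$.

These three forms are linearly independent. Indeed, $z$ does not divide $g$. Moreover $h_1$ and $h_2$ are independent, because $h$ has $(n-1)/2\ge2$ distinct roots and so is not a power of a linear form. This contradicts the equality $\dim(T_EM_n)_1=2$ of Proposition 4.1 (i). ∎

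*Proof of Proposition 5.1.* The fibre $\widetilde\beta^{-1}(\eta)$ is projective, and by Lemma 5.2 it lies in the quasi-affine variety $U$. It is therefore finite. The connected group $\mathbb G_m$ preserves it, hence fixes each of its points.

Let $F$ be one of these points. The fixed locus of $\mathbb G_m$ in a smooth variety is smooth, and its tangent space is the subspace of weight 0 [7]. So the component $Z$ of $U^{\mathbb G_m}$ through $F$ has dimension $\dim(T_FM_n)_0$.

The morphism $\widetilde\beta$ sends $Z$ into $Y^{\mathbb G_m}$, with a finite nonempty fibre over $\eta$. By (5.1) and Proposition 4.1 (i),
$$\dim(T_FM_n)_0=\dim Z\le\dim_\eta Y^{\mathbb G_m}\le\dim(T_\eta Y)_0=1 .$$
Proposition 4.1 (ii) now gives $F=E$. This completes the proof of Proposition 5.1 and of Theorem 1.1. ∎

**Remark 5.3.** — For $n=3$, the only step that fails is the independence of $h_1$ and $h_2$ in Lemma 5.2, since $h$ is then linear. In that case the cubic $z(z^2-2xy)=0$ is indeed the curve of jumping lines both of $E$ and of singular sheaves.
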